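# An Exact Normalization Criterion for Higher-Order Operational Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an exact normalization criterion for higher-order languages given by operational rules. The rules may be recursive, nondeterministic and probabilistic, and programs are typed in System F with nested inductive and coinductive types. We first show that logical predicates are *definable* at all types whose quantifiers occur positively: a program satisfies the predicate in every extension of its language iff one explicit test terminates almost surely. We then deduce that a language whose operations have such types is normalizing together with a fixed demonic adversary iff one test per operation terminates. In particular, this form of normalization is modular. For finite non-probabilistic languages over finite data, the adversary amounts to sequencing, case analysis and binary choice. In that case normalization forces a uniform bound on the depth of recursion, and it is decidable if the rules are simply typed.

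## 1 Introduction

Logical predicates are the main method for proving that all well-typed programs of a higher-order language terminate. They go back to Tait [29], and were extended to polymorphism by Girard [14] and to inductive and coinductive types by Mendler [25]. The method has two weaknesses. The proof must be reopened whenever the language acquires a new operation. And when the proof fails, one does not know whether the language or the proof is at fault.

*Higher-order abstract GSOS* [15] treats a language as a set of operational rules, so that these issues can be addressed for whole classes of languages. In that framework, Goncharov, Santamaria, Schröder, Tsampas and Urbat [19] construct logical predicates generically and prove a normalization theorem. It applies to deterministic rules that are *relatively flat*, *simple* and *respect weak transitions*, provided that the logical predicate exists. They name polymorphism, recursive types and a probabilistic version of the theorem as open directions. A more basic question also remains. Their conditions are only sufficient, and they exclude, for instance, Gödel's recursor in its usual form. Exactly which rules are normalizing?

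Normalization by itself admits no operation-by-operation answer, since the union of two normalizing languages can diverge (Example 8). We therefore study *robust normalization*, that is, normalization after adding a fixed language called the *demon*, which generates arbitrary total inputs and inspects outputs. Our contributions are as follows.

(i) A proof that the logical predicate is definable by a single test, at every type whose quantifiers occur positively (Theorem 11).

(ii) A necessary and sufficient criterion for robust normalization (Theorem 15). It covers impredicative polymorphism, arbitrarily nested positive recursive types, and almost-sure termination under nondeterminism. It assumes neither flatness nor simplicity, and the rules need not be typable. It implies that robust normalization is modular (Corollary 16).

(iii) An analysis of finite non-probabilistic languages over finite data, showing that
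   - (a) the demon reduces to sequencing, case analysis and binary choice, and to sequencing alone for simply typed rules over the types of [19] (Proposition 20);
   - (b) a flatness condition is *necessary*, up to finite unfolding (Theorem 21);
   - (c) robust normalization is decidable for simply typed rules (Theorem 22).

Our setting does not contain that of [19]. We use concrete rules over sets, with at most one argument under evaluation at a time, whereas their theorem holds in a general category and allows arguments to run in parallel. Also, polymorphic *programs* are unrestricted here, but a primitive operation may not demand a polymorphic argument, except through instantiation of its type variables.

**Related work.** Later work on higher-order abstract GSOS treats program equivalence with recursive types [16], big-step semantics [17] and denotational semantics [18]. To our knowledge, none of it gives a normalization theorem for polymorphic or probabilistic rules. Berger [3] and Coquand and Spiwack [7] derive normalization from totality of the constants in a domain model, which is a modular sufficient condition. The systems of [6,8,9] give sufficient conditions for almost-sure termination at higher types. In first-order rewriting, termination is not modular [31], but termination in the presence of choice is modular for disjoint unions [20,26]. Corollary 16 is a higher-order counterpart of that result; for failures of modularity at higher order, see [2].

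Several ingredients of our tests are known. Mutually defined generators and testers follow the pattern of Tait's proof and of Gandy's functionals [13]. They also appear in higher-order contracts [12] and in symbolic execution against a demonic context [30]. Sealing of polymorphic values is used in [21], testing at a single type instance in [4], and nondeterministic programs as quantifiers in [10]. Sizes come from [22], and ordinal step counts for probability with countable choice from [1]. For pure λ-terms, types with positive quantifiers are known to be those for which a completeness theorem for realizability is available [11]. What we add is that one test captures the *termination* predicate exactly, for arbitrary recursive and probabilistic rules, together with the consequences above.

## 2 Preliminaries

### 2.1 Operational Rules

We fix a set of *constructors* $c$ with arities. It contains a nullary constructor $\mathsf e$ and, for each of the countably many type variables $X$, a nullary constructor $\star_X$ called a *seal*. The terms over a signature of *operations* $\mathsf f$ are

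$$t ::= x \mid \lambda x.t \mid t\,t \mid c(t_1,\dots,t_n)\mid \mathsf{err}\mid \mathsf f(t_1,\dots,t_n).$$

A *program* is a closed term. A *value* is a program of the form $\lambda x.t$, $c(\vec t)$ or $\mathsf{err}$. The error value $\mathsf{err}$ will inhabit every type. It never arises unless a program or a rule mentions it.

**Definition 1 (Law).** A *law* assigns to each operation one of three modes and a set of rules of the corresponding form:

$$\text{lazy: } \mathsf f(\vec y)\to\xi,\qquad \text{strict: } \mathsf f(x,\vec y)\to\xi,\qquad \text{matching: } \mathsf f(c(\vec z),\vec y)\to\xi .$$

The variables on the left are distinct, and in a strict rule $x$ ranges over values only. The *target* $\xi$ is a countably supported probability distribution on terms whose free variables occur on the left. The law is *non-probabilistic* if all targets are Dirac distributions, which we identify with terms.

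A *frame* $F$ is a context $[\cdot]\,s$, or a context $\mathsf f([\cdot],\vec s)$ with $\mathsf f$ strict or matching. The *moves* $t\to\xi$ of programs are the closed instances of the rules together with

$$(\lambda x.t)\,s\to t[s/x],\qquad \mathsf{err}\,s\to\mathsf{err},\qquad \mathsf f(\mathsf{err},\vec s)\to\mathsf{err}\ \ (\mathsf f\text{ matching}),\qquad \frac{t\to\xi}{F[t]\to F[\xi]}.$$

If a program has several moves, the choice between them is nondeterministic. A non-value without moves is *stuck*.

This is a higher-order GSOS format in the "cool" style of [5,17]: an operation passes on the silent steps of its active argument and reacts only to its final behaviour. Several strict arguments are handled by auxiliary operations.

**Example 2.** The combinators of [19] can be given as lazy constants, such as $S\to\lambda p.\lambda q.\lambda t.\,(p\,t)\,(q\,t)$. Call-by-value application is given by the strict rule $\mathsf{cbv}(x,y)\to y\,x$. We will also use strict sequencing, lazy binary choice, case analysis over a finite set $C$ of constructors, and the recursor:

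$$\mathsf{seq}(x,y)\to y,\qquad x\oplus y\to x,\qquad x\oplus y\to y,\qquad \mathsf{case}_C(c(\vec z),(y_d)_{d\in C})\to y_c\,\vec z,$$

$$\mathsf{rec}(\mathsf{zero},x,f)\to x,\qquad \mathsf{rec}(\mathsf{succ}(n),x,f)\to f\,n\,\mathsf{rec}(n,x,f).$$

### 2.2 Termination

Given a map $\varphi$ from values to $[0,1]$, define a monotone operator on maps $w$ from programs to $[0,1]$ by

$$\Phi_\varphi(w)(t)=\begin{cases}\varphi(t)&\text{if $t$ is a value,}\\ 0&\text{if $t$ is stuck,}\\ \inf_{t\to\xi}\sum_s\xi(s)\,w(s)&\text{otherwise.}\end{cases}$$

Its least fixed point is the *weakest pre-expectation* $\mathsf{wp}(-,\varphi)$ [24]. It is the limit of the ordinal-indexed approximants $\mathsf{wp}_\alpha(-,\varphi)=\sup_{\beta<\alpha}\Phi_\varphi(\mathsf{wp}_\beta(-,\varphi))$.

A program $t$ *terminates* if $\mathsf{wp}(t,1)=1$. This says that $t$ reaches a value almost surely, however the nondeterminism is resolved. For a non-probabilistic law, it says that $t$ has no infinite run and no run that gets stuck. A program is *reachable* from $t$ if it is obtained by repeatedly passing to an element of the support of a move. We write $1_A$ for the indicator function of $A$.

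**Lemma 3.**
1. $\mathsf{wp}_\alpha(t,\varphi)$ is monotone in $\alpha$ and $\varphi$, and $\mathsf{wp}_\alpha(t,r\varphi)=r\cdot\mathsf{wp}_\alpha(t,\varphi)$ for $r\in[0,1]$.
2. $\mathsf{wp}_\alpha(F[t],\varphi)\le\mathsf{wp}_\alpha(t,\ v\mapsto\mathsf{wp}_\alpha(F[v],\varphi))$. For $\mathsf{wp}$ in place of $\mathsf{wp}_\alpha$, equality holds.
3. $\mathsf{wp}(t,1_A)=1$ iff $t$ terminates and all values reachable from $t$ lie in $A$.

Proofs omitted from the main text are given in Appendix A.

### 2.3 Types

Types and *variants* are given by

$$\tau::=X\mid\tau\to\tau\mid\forall X.\tau\mid\mu X.D\mid\nu X.D,\qquad D::=\{c(\tau_{c,1},\dots,\tau_{c,n_c})\}_{c\in C},$$

where $C$ is a finite set of constructors. An occurrence is *positive* if it lies to the left of an even number of arrows, and *negative* otherwise. In $\mu X.D$ and $\nu X.D$, the variable $X$ must occur only positively in $D$; we do not require strict positivity. If $X$ does not occur, we write $D$ for $\mu X.D$. For example, $\mathsf{unit}=\{\mathsf e\}$, $\mathsf{bool}=\{\mathsf{true},\mathsf{false}\}$ and $\mathsf{nat}=\mu X.\{\mathsf{zero},\mathsf{succ}(X)\}$. For a type $\delta=\mu X.D$ or $\delta=\nu X.D$, we write $\tau_{c,i}[\theta]$ for its component $\tau_{c,i}$ with $\theta$ substituted for $X$.

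**Definition 4 (Language).** A *language* $\rho$ is a law together with a set of *declarations* $\mathsf f\colon\tau_1\times\dots\times\tau_n\to\tau$. Terms are typed by the rules of Curry-style System F and by

$$\frac{}{\Gamma\vdash\mathsf{err}:\tau}\qquad\frac{\Gamma\vdash t_i:\tau_{c,i}[\delta]\ \ (\text{all } i)}{\Gamma\vdash c(\vec t):\delta}\ (c\in C)\qquad\frac{\Gamma\vdash t_i:\tau_i\vartheta\ \ (\text{all } i)}{\Gamma\vdash\mathsf f(\vec t):\tau\vartheta}.$$

The last rule is available for every declaration and every substitution $\vartheta$ of arbitrary types. The language is *normalizing* if every typable program terminates.

Operations without a declaration are auxiliary: they can occur in rules but not in typable programs. An *extension* of $\rho$ may add operations and declarations, but keeps the modes and rules of the old operations. The *sum* of languages that agree on their common operations is their union.

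A type is *testable* if it mentions no seals and all its quantifiers occur positively. A language is *testable* if its rules mention no seals and $\tau_1\to\dots\to\tau_n\to\tau$ is testable for each declaration. This covers all ML-style type schemes, and hence type-indexed families of operations as used in [19].

## 3 Polymorphic Logical Predicates

We work in a fixed language. A *candidate* is a set $A$ of values containing $\mathsf{err}$. We put

$$\Box A=\{t\mid\mathsf{wp}(t,1_A)=1\}.$$

By Lemma 3(3), this is the greatest set of terminating programs that is closed under moves and whose values lie in $A$. It thus plays the role of the henceforth modality of [19]. That paper obtains its predicate from the fact that types decrease, which fails under impredicative instantiation. We quantify over candidates instead, following Girard.

**Definition 5 (Logical predicate).** For an environment $\eta$ mapping type variables to candidates, put

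$$\begin{aligned}
[\![X]\!]\eta&=\eta(X),\\
[\![\sigma\to\tau]\!]\eta&=\{v\mid v\,s\in\Box[\![\tau]\!]\eta\text{ for all }s\in\Box[\![\sigma]\!]\eta\},\\
[\![\forall X.\tau]\!]\eta&=\textstyle\bigcap_A[\![\tau]\!]\eta[X\mapsto A],\\
[\![D]\!]\eta&=\{\mathsf{err}\}\cup\{c(\vec t)\mid c\in C,\ t_i\in\Box[\![\tau_{c,i}]\!]\eta\text{ for all }i\}.
\end{aligned}$$

Let $[\![\mu X.D]\!]\eta$ and $[\![\nu X.D]\!]\eta$ be the least and the greatest fixed point of $A\mapsto[\![D]\!]\eta[X\mapsto A]$. A declaration is *valid* if, for all $\eta$, we have $\mathsf f(\vec t)\in\Box[\![\tau]\!]\eta$ whenever $t_i\in\Box[\![\tau_i]\!]\eta$ for all $i$.

By induction on types, these sets are candidates, they are monotone in variables that occur only positively and antitone in those that occur only negatively, and $[\![\tau[\sigma/X]]\!]\eta=[\![\tau]\!]\eta[X\mapsto[\![\sigma]\!]\eta]$.

**Lemma 6.**
1. A value lies in $\Box A$ iff it lies in $A$. A program with at least one move lies in $\Box A$ iff the supports of all its moves are contained in $\Box A$.
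2. If $t\in\Box A$, then $\mathsf{wp}(t,\varphi)\ge\inf_{v\in A}\varphi(v)$. If moreover $F[v]\in\Box B$ for all $v\in A$, then $F[t]\in\Box B$.
3. $\Box$ preserves non-empty intersections.

*Proof.* Item 1 is the fixed point equation for $\mathsf{wp}$. For item 2, note that $\varphi\ge r\cdot1_A$ for $r=\inf_{v\in A}\varphi(v)$, and apply Lemma 3(1),(2). Item 3 follows from Lemma 3(3). ∎

**Proposition 7 (Fundamental property).** A language whose declarations are all valid is normalizing.

*Proof.* Suppose that $x_1:\sigma_1,\dots,x_k:\sigma_k\vdash t:\tau$. We show by induction on the derivation that $t[\vec s/\vec x]\in\Box[\![\tau]\!]\eta$ whenever $s_j\in\Box[\![\sigma_j]\!]\eta$ for all $j$. Abstraction, application and $\forall$-introduction use items 1, 2 and 3 of Lemma 6, respectively. Constructors use the fixed point equations. The cases of $\forall$-elimination and of operations use the substitution property, together with validity in the latter case. ∎

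Validity depends on the ambient language, since the arguments $t_i$ range over its programs. It can therefore be lost in an extension.

**Example 8.** Let $\mathsf f\colon\mathsf{bool}\to\mathsf{unit}$ evaluate its argument twice, using auxiliary operations. It returns $\mathsf e$ if the two results agree and loops otherwise. The language with this single declaration is deterministic. Hence the declaration is valid and the language is normalizing. So is the language of $\oplus\colon X\times X\to X$. In their sum, $\mathsf f(\mathsf{true}\oplus\mathsf{false})$ does not terminate. This is a variant of Toyama's example [31].

## 4 Logical Predicates as Tests

The logical predicate quantifies over all arguments and all candidates, and we would like it to hold in all extensions. We now replace these three quantifications by one program.

### 4.1 The Demon

The demon has a *generator* $\mathsf G_\theta$, which stands for an arbitrary total program of type $\theta$, and a *tester* $\mathsf T_\theta$, which checks totality. Three ideas enter the definition.

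- A type variable is represented by its seal, which the language under test cannot inspect.
- The demon promises in advance, by choosing an ordinal, to generate only well-founded inductive data and to inspect coinductive data only to a well-founded depth.
- Every subtest may be repeated any finite number of times. This amplifies a positive probability of divergence to a probability arbitrarily close to $1$.

A *sized type* is a type without seals in which recursion binders may carry an ordinal, as in $\mu^\alpha X.D$ and $\nu^\alpha X.D$. It is a *tester type* if quantifiers and annotated $\nu$'s occur only positively, and annotated $\mu$'s only negatively. It is a *generator type* if the same holds with the polarities exchanged. Testable types are the unannotated tester types.

Fix an ordinal $\kappa\ge\omega_1$, and allow annotations below $\kappa$. For a recursive type $\delta$, let $|\delta|$ be its outermost annotation, or $\kappa$ if it has none. Let $\delta^\beta$ be $\delta$ with that annotation set to $\beta$.

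**Definition 9 (Demon).** The language $\mathsf{Dem}_\kappa$ has its own copy of $\mathsf{seq}$ and a lazy operation $\mathsf{amp}$ with the rules

$$\mathsf{amp}(x,y)\to\mathsf{seq}(x,\mathsf{seq}(x,\dots\mathsf{seq}(x,y)\dots))\qquad(n\ge1\text{ copies of }x).$$

For each generator type $\theta$ it has a lazy constant $\mathsf G_\theta$, with the rules

$$\mathsf G_X\to\star_X,\qquad\mathsf G_{\sigma\to\tau}\to\lambda x.\,\mathsf{amp}(\mathsf T_\sigma(x),\mathsf G_\tau),\qquad\mathsf G_\delta\to c(\mathsf G_{\tau_{c,1}[\delta']},\dots,\mathsf G_{\tau_{c,n_c}[\delta']}).$$

Here $c\in C$ is arbitrary. If $\delta$ is a $\mu$-type, then $\delta'=\delta^\beta$ for any $\beta<|\delta|$, and if it is a $\nu$-type, then $\delta'=\delta$. If this gives no rule for $\mathsf G_\delta$, we add $\mathsf G_\delta\to\mathsf{err}$.

For each tester type $\theta$ it has a unary operation $\mathsf T_\theta$. At function and universal types this is strict, with the rules

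$$\mathsf T_{\sigma\to\tau}(x)\to\mathsf{amp}(\mathsf T_\tau(x\,\mathsf G_\sigma),\mathsf e),\qquad\mathsf T_{\forall X.\tau}(x)\to\mathsf{amp}(\mathsf T_{\tau[Y/X]}(x),\mathsf e)\quad(Y\text{ any variable}).$$

At the other types it is matching, with the rules

$$\mathsf T_X(\star_X)\to\mathsf e,\qquad\mathsf T_\delta(c(\vec z))\to\mathsf e,\qquad\mathsf T_\delta(c(\vec z))\to\mathsf{amp}(\mathsf T_{\tau_{c,i}[\delta']}(z_i),\mathsf e).$$

Here $c\in C$ and $i$ are arbitrary. If $\delta$ is a $\mu$-type, then $\delta'=\delta$, and if it is a $\nu$-type, then $\delta'=\delta^\beta$ for any $\beta<|\delta|$.

The declarations are $\mathsf T_\tau\colon\tau^\circ\to\mathsf{unit}$ for all testable $\tau$, where $\tau^\circ$ replaces each free variable $X$ by $\{\star_X\}$. We put $\mathsf{Dem}=\mathsf{Dem}_{\omega_1}$.

Since recursion variables occur positively, the rules index generators only by generator types and testers only by tester types. The operations of the demon are taken to be disjoint from those of the language under test.

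**Lemma 10 (Amplification).**
1. $\mathsf{wp}_\alpha(\mathsf{amp}(s,t),\varphi)\le\mathsf{wp}_\alpha(t,\varphi)$, and the left-hand side is $0$ unless $\mathsf{wp}_\alpha(s,1)=1$.
2. If $s$ terminates and $t\in\Box A$, then $\mathsf{amp}(s,t)\in\Box A$.

*Proof.* Put $p=\mathsf{wp}_\alpha(s,1)$. For every value $v$ we have $\mathsf{wp}_\alpha(\mathsf{seq}(v,t),\varphi)\le\mathsf{wp}_\alpha(t,\varphi)$. By Lemma 3(1),(2), it follows that $\mathsf{wp}_\alpha(\mathsf{seq}(s,t),\varphi)\le p\cdot\mathsf{wp}_\alpha(t,\varphi)$. Iterating gives $\mathsf{wp}_\alpha(\mathsf{amp}(s,t),\varphi)\le p^n\cdot\mathsf{wp}_\alpha(t,\varphi)$ for all $n\ge1$, which proves item 1. Item 2 follows from Lemma 6(1),(2). ∎

### 4.2 Soundness and Completeness of Tests

**Theorem 11 (Definability).** Let $\rho$ be a testable language, $t$ a program of $\rho$ without seals, and $\tau$ a testable type. The following are equivalent.
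1. $\mathsf T_\tau(t)$ terminates in $\rho+\mathsf{Dem}$.
2. In every extension of $\rho$, we have $t\in\Box[\![\tau]\!]\eta$ for all $\eta$.

The proof rests on three lemmas. The first says that the demon is itself total. Put $\eta^\circ(X)=\{\star_X,\mathsf{err}\}$, so that $[\![\tau]\!]\eta^\circ=[\![\tau^\circ]\!]$.

**Lemma 12.** In every extension of $\mathsf{Dem}$, if $\tau$ is testable and $t\in\Box[\![\tau]\!]\eta^\circ$, then $\mathsf T_\tau(t)\in\Box[\![\mathsf{unit}]\!]$. Thus the declarations of $\mathsf{Dem}$ are valid.

The second lemma is the core of the argument. It says that the demon is the worst total adversary in any extension. Let $\rho'$ extend $\rho$, and let $\kappa\ge\omega_1$ be a cardinal exceeding the number of programs of $\rho'$. We interpret sized types in $\rho'$ by the usual approximants:

$$\begin{aligned}
[\![\mu^\alpha X.D]\!]\eta&=\{\mathsf{err}\}\cup\textstyle\bigcup_{\beta<\alpha}[\![D]\!]\eta[X\mapsto[\![\mu^\beta X.D]\!]\eta],\\
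[\![\nu^\alpha X.D]\!]\eta&=(\{\mathsf{err}\}\cup\{c(\vec t)\mid c\in C\})\cap\textstyle\bigcap_{\beta<\alpha}[\![D]\!]\eta[X\mapsto[\![\nu^\beta X.D]\!]\eta].
\end{aligned}$$

By the choice of $\kappa$, the approximants at stage $\kappa$ are the fixed points themselves.

The *abstraction relation* $m\lhd_\eta t$ relates terms $m$ of $\rho+\mathsf{Dem}_\kappa$ to terms $t$ of $\rho'$. It is the least relation satisfying the following clauses.

- (a) $x\lhd_\eta x$, and $\lhd_\eta$ is compatible with abstraction, application, the operations of $\rho$, and all constructors other than seals.
- (b) $m\lhd_\eta\mathsf{err}$ for every program $m$.
- (c) $\mathsf G_\theta\lhd_\eta t$ for $t\in\Box[\![\theta]\!]\eta$.
- (d) $\star_X\lhd_\eta v$ for $v\in\eta(X)$.
- (e) $\lambda x.\,\mathsf{amp}(\mathsf T_\sigma(x),\mathsf G_\tau)\lhd_\eta v$ for $v\in[\![\sigma\to\tau]\!]\eta$.

**Lemma 13 (Abstraction).** Let $m\lhd_\eta t$ be programs and $\alpha$ an ordinal.

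- (S) If $\psi(u)\le\varphi(v)$ for all values $u\lhd_\eta v$, then $\mathsf{wp}_\alpha(m,\psi)\le\mathsf{wp}(t,\varphi)$.
- (T) For every tester type $\theta$, we have $\mathsf{wp}_\alpha(\mathsf T_\theta(m),1)\le\mathsf{wp}(t,1_{[\![\theta]\!]\eta})$.

The left-hand sides are computed in $\rho+\mathsf{Dem}_\kappa$ and the right-hand sides in $\rho'$.

The proof is by induction on $\alpha$, not on types. When the program under test passes an argument to a generated function, that function tests the argument. If the argument passes, it is total by (T) at an earlier stage, so the real function also returns a total result. If it does not pass, amplification makes the left-hand side $0$. This is why recursion through unknown functions needs no flatness condition.

The third lemma removes the dependence on the size of the extension.

**Lemma 14.** If $\mathsf T_\tau(t)$ terminates in $\rho+\mathsf{Dem}$, then it terminates in $\rho+\mathsf{Dem}_\kappa$ for every $\kappa\ge\omega_1$.

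*Proof of Theorem 11.* Assume (1). Given an extension $\rho'$ and an environment $\eta$, choose $\kappa$ as above. By Lemma 14, $\mathsf{wp}_\alpha(\mathsf T_\tau(t),1)=1$ in $\rho+\mathsf{Dem}_\kappa$ for some $\alpha$. Clauses (a) and (b) give $t\lhd_\eta t$, so Lemma 13(T) yields $t\in\Box[\![\tau]\!]\eta$. Conversely, assume (2). Apply it to the extension $\rho+\mathsf{Dem}$ and the environment $\eta^\circ$, and use Lemma 12. ∎

## 5 Normalization, Exactly

### 5.1 The Normalization Theorem

A language $\rho$ is *robustly normalizing* if $\rho+\mathsf{Dem}$ is normalizing. The *test* of a declaration $\mathsf f\colon\tau_1\times\dots\times\tau_n\to\tau$ is the program

$$\mathsf T_{\tau_1\to\dots\to\tau_n\to\tau}(\lambda x_1\dots\lambda x_n.\,\mathsf f(x_1,\dots,x_n)).$$

By Lemma 10, it terminates iff $\mathsf T_\tau(\mathsf f(\mathsf G_{\tau_1},\dots,\mathsf G_{\tau_n}))$ does.

**Theorem 15 (Normalization).** For a testable language $\rho$, the following are equivalent.
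1. $\rho$ is robustly normalizing.
2. The test of every declaration of $\rho$ terminates.
3. Every declaration of $\rho$ is valid in every extension of $\rho$.

*Proof.* Each test is typable in $\rho+\mathsf{Dem}$, by instantiating each free variable $X$ to $\{\star_X\}$. Hence (1) implies (2).

By Lemma 6(1),(2), a declaration is valid iff $\lambda\vec x.\,\mathsf f(\vec x)\in\Box[\![\tau_1\to\dots\to\tau_n\to\tau]\!]\eta$ for all $\eta$. Hence (2) implies (3) by Theorem 11.

If (3) holds, then by Lemma 12 all declarations of $\rho+\mathsf{Dem}$ are valid in that language. Proposition 7 gives (1). ∎

The method of logical predicates is thus complete for robust normalization. If it fails for an operation in some extension, then the test of that operation is a well-typed program that does not terminate.

**Corollary 16 (Modularity).** Every sum of robustly normalizing testable languages is robustly normalizing, and in particular normalizing.

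*Proof.* The test of a declaration runs in the sum exactly as it does in the summand containing that declaration. ∎

**Example 17.** Declare $\mathsf{rec}\colon\mathsf{nat}\times X\times(\mathsf{nat}\to X\to X)\to X$. If the first argument produces $\mathsf{succ}(\mathsf G_{\mathsf{nat}^\beta})$, then the generated step function tests $\mathsf G_{\mathsf{nat}^\beta}$ and the recursive call on $\mathsf G_{\mathsf{nat}^\beta}$, each finitely often, and returns $\star_X$. So the test terminates, by induction on sizes. In contrast, the operation of Example 8 fails its test, because $\mathsf G_{\mathsf{bool}}$ can give two different answers.

**Example 18.** Let $0<p<1$. Consider two lazy operations, both declared with type $(X\to X)\times X\to X$:

$$\mathsf{retry}(f,x)\to p\cdot x+(1-p)\cdot\mathsf{retry}(f,f\,x),\qquad\mathsf{loop}(f,x)\to p\cdot x+(1-p)\cdot(f\,\mathsf{loop}(f,x)).$$

Both appear to apply $f$ a geometrically distributed number of times. The test of $\mathsf{retry}$ terminates: it almost surely exits with a term $\mathsf G_{X\to X}(\cdots(\mathsf G_{X\to X}\,\mathsf G_X))$, and all these terms pass $\mathsf T_X$. So $\mathsf{retry}$ can be added to every robustly normalizing testable language.

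Now put $L=\mathsf{loop}(\mathsf G_{X\to X},\mathsf G_X)$. The recursive branch of $L$ leads to $\mathsf{amp}(\mathsf T_X(L),\mathsf G_X)$. By Lemma 10 and induction on $\alpha$, we get $\mathsf{wp}_\alpha(L,1)\le p$ for all $\alpha$. So $\mathsf{loop}$ fails its test, however close $p$ is to $1$. Indeed, a function $f$ that evaluates its argument $n$ times, with $n(1-p)>1$, turns $\mathsf{loop}$ into a supercritical branching process.

### 5.2 Finite Data

In this subsection all languages under test are non-probabilistic. Then $\mathsf{wp}_\alpha(s,1)\in\{0,1\}$ for all programs $s$ of $\rho+\mathsf{Dem}$, so Lemma 10 holds with $\mathsf{seq}$ in place of $\mathsf{amp}$. The proof of Theorem 11 uses nothing else about $\mathsf{amp}$. We may therefore replace $\mathsf{amp}$ by $\mathsf{seq}$ in the demon without changing the outcome of any test, and we do so from now on.

**Definition 19.** A type is *finite* if it is built from variables, arrows and non-recursive variants. A testable non-probabilistic language is *finitary* if it has finitely many operations, rules and declarations, and all declared types are finite.

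It is *simply typed* if it also comes with a finite set of typings $\mathsf f\colon\tau_1\times\dots\times\tau_n\to\tau$, with finite types free of seals, such that:
- the set contains the declarations;
- for each typing of a matching operation, $\tau_1$ is a variant containing the constructors of its rules;
- for each typing, every target of $\mathsf f$ has type $\tau$ in the simply typed calculus that uses these typings without instantiation.

Rules obeying the ML discipline over finite types are simply typed in this sense: one collects the finitely many instances that are used. In a finitary language, every program reachable from a test has finitely many moves.

Declare the operations of Example 2 by $\mathsf{seq}\colon X\times Y\to Y$ and $\oplus\colon X\times X\to X$, and give each $\mathsf{case}_C$ its evident type scheme.

**Proposition 20.** Let $\rho$ be finitary.
1. $\rho$ is robustly normalizing iff its sum with $\mathsf{seq}$, $\oplus$ and all $\mathsf{case}_C$ is normalizing.
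2. Suppose that $\rho$ is simply typed and that its declared types are built from variables, $\mathsf{unit}$ and $\to$. Then $\rho$ is robustly normalizing iff its sum with $\mathsf{seq}$ is normalizing.

Item 2 concerns the types of [19]. For such languages with sequencing, including deterministic ones, Theorem 15 characterizes ordinary normalization.

Relative flatness [19] asks that operations can be ranked so that, apart from the head symbol, rules call only operations of lower rank. We next show that such a ranking always exists after finite unfolding. The *unfolding* $\rho^{(n)}$ has an operation $\mathsf f_k$ for each operation $\mathsf f$ of $\rho$ and each $0\le k\le n$, with the mode of $\mathsf f$. The rules of $\mathsf f_{k+1}$ are those of $\mathsf f$, with every operation $\mathsf g$ in a target replaced by $\mathsf g_k$. The operation $\mathsf f_0$ has no rules, and $\mathsf f_n$ has the declarations of $\mathsf f$.

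**Theorem 21 (Bounded recursion).** A finitary language $\rho$ is robustly normalizing iff $\rho^{(n)}$ is robustly normalizing for some $n$. In that case, every typable program of $\rho$ has the same runs, up to indices, as its copy in $\rho^{(n)}$.

*Proof.* Erasing indices maps the moves of a program that is not stuck onto the moves of its erasure. So a terminating program of $\rho^{(n)}+\mathsf{Dem}$ has the same runs as its erasure. By Theorem 15, this proves the "if" direction and the last claim.

Conversely, suppose that the tests of $\rho$ terminate. By König's lemma, their runs have length at most some $n$. After $j$ steps of the corresponding test in $\rho^{(n)}$, all indices are at least $n-j$, and a non-value can only occur for $j<n$. So no operation $\mathsf f_0$ is ever called, and the tests of $\rho^{(n)}$ terminate. Apply Theorem 15. ∎

The bound $n$ on the depth of recursion is the same for all programs and all type instances, including impredicative ones.

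**Theorem 22 (Decidability).** It is decidable whether a simply typed finitary language is robustly normalizing.

By Proposition 20(2), ordinary normalization is therefore decidable for simply typed finitary languages with sequencing over the types of [19].

Neither simple typing nor the absence of probabilities can be dropped from Theorem 22. The test of a constant of type $\mathsf{unit}$ simply runs that constant. With untyped rules, this expresses the halting problem. With simply typed probabilistic rules, it expresses almost-sure termination of probabilistic recursion schemes, which is undecidable already at order two [23].

## 6 Conclusion and Future Work

We have shown that the logical predicate for termination can be expressed by a program. This gives a normalization criterion that is exact, modular, and decidable in the finite simply typed case. It covers three of the extensions proposed in [19]: polymorphism, positive recursive types and probabilistic effects.

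Several questions remain. We have no generator for universal types, since it would have to produce values of a type chosen by its caller. We do not know whether some demon gives an exact criterion for operations with polymorphic arguments. Operations that run arguments in parallel or observe their steps lie outside our format. They can interrupt a subtest, so a different demon appears necessary. Finally, it would be interesting to find the categorical structure behind Lemma 13, and to extend the criterion to local state and dependent types.

## References

1. Aguirre, A., Birkedal, L.: Step-indexed logical relations for countable nondeterminism and probabilistic choice. POPL (2023)
2. Appel, C., van Oostrom, V., Simonsen, J.G.: Higher-order (non-)modularity. RTA (2010)
3. Berger, U.: Strong normalization for applied lambda calculi. Log. Methods Comput. Sci. 1(2) (2005)
4. Bernardy, J.-P., Jansson, P., Claessen, K.: Testing polymorphic properties. ESOP (2010)
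5. Bloom, B.: Structural operational semantics for weak bisimulations. Theor. Comput. Sci. 146 (1995)
6. Breuvart, F., Dal Lago, U., Herrou, A.: On higher-order probabilistic subrecursion. FoSSaCS (2017)
7. Coquand, T., Spiwack, A.: A proof of strong normalisation using domain theory. Log. Methods Comput. Sci. 3(4) (2007)
8. Dal Lago, U., Grellois, C.: Probabilistic termination by monadic affine sized typing. ACM Trans. Program. Lang. Syst. 41(2) (2019)
9. Dal Lago, U., Heijltjes, W.: Probabilistic simple types for almost-sure termination. arXiv:2611.23003 (2026)
10. Escardó, M.: Semi-decidability of may, must and probabilistic testing in a higher-type setting. MFPS (2009)
11. Farkh, S., Nour, K.: Un résultat de complétude pour les types ∀⁺ du système F. C. R. Acad. Sci. Paris 326 (1998)
12. Findler, R.B., Felleisen, M.: Contracts for higher-order functions. ICFP (2002)
13. Gandy, R.O.: Proofs of strong normalization. In: To H.B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism (1980)
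14. Girard, J.-Y.: Interprétation fonctionnelle et élimination des coupures de l'arithmétique d'ordre supérieur. Thèse d'État, Paris VII (1972)
15. Goncharov, S., Milius, S., Schröder, L., Tsampas, S., Urbat, H.: Towards a higher-order mathematical operational semantics. POPL (2023)
16. Goncharov, S., Milius, S., Tsampas, S., Urbat, H.: Bialgebraic reasoning on higher-order program equivalence. LICS (2024)
17. Goncharov, S., Partow, P., Tsampas, S.: Big steps in higher-order mathematical operational semantics. ICFP (2025)
18. Goncharov, S., Peressotti, M., Tsampas, S., Urbat, H., Volpe, S.: Towards a higher-order bialgebraic denotational semantics. arXiv:2602.18295 (2026)
19. Goncharov, S., Santamaria, A., Schröder, L., Tsampas, S., Urbat, H.: Logical predicates in higher-order mathematical operational semantics. FoSSaCS (2024)
20. Gramlich, B.: Generalized sufficient conditions for modular termination of rewriting. Appl. Algebra Eng. Commun. Comput. 5 (1994)
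21. Guha, A., Matthews, J., Findler, R.B., Krishnamurthi, S.: Relationally-parametric polymorphic contracts. DLS (2007)
22. Hughes, J., Pareto, L., Sabry, A.: Proving the correctness of reactive systems using sized types. POPL (1996)
23. Kobayashi, N., Dal Lago, U., Grellois, C.: On the termination problem for probabilistic higher-order recursive programs. LICS (2019)
24. McIver, A., Morgan, C.: Abstraction, Refinement and Proof for Probabilistic Systems. Springer (2005)
25. Mendler, N.P.: Inductive types and type constraints in the second-order lambda calculus. Ann. Pure Appl. Log. 51 (1991)
26. Ohlebusch, E.: On the modularity of termination of term rewriting systems. Theor. Comput. Sci. 136 (1994)
27. Ong, C.-H.L.: On model-checking trees generated by higher-order recursion schemes. LICS (2006)
28. Plotkin, G.D.: Call-by-name, call-by-value and the λ-calculus. Theor. Comput. Sci. 1 (1975)
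29. Tait, W.W.: Intensional interpretations of functionals of finite type I. J. Symb. Log. 32(2) (1967)
30. Tobin-Hochstadt, S., Van Horn, D.: Higher-order symbolic execution via contracts. OOPSLA (2012)
31. Toyama, Y.: Counterexamples to termination for the direct sum of term rewriting systems. Inf. Process. Lett. 25 (1987)

## A Omitted Details and Proofs

### Proof of Lemma 3

(1) This follows by induction on $\alpha$, since $\Phi_\varphi(w)$ is monotone in $\varphi$ and $w$, and $\Phi_{r\varphi}(rw)=r\,\Phi_\varphi(w)$.

(2) Put $\varphi_\alpha(v)=\mathsf{wp}_\alpha(F[v],\varphi)$. We use induction on $\alpha$, the case $\alpha=0$ being trivial. If $t$ is a value, both sides equal $\varphi_\alpha(t)$. If $t$ is stuck, then so is $F[t]$. Otherwise, the moves of $F[t]$ are the $F[\xi]$ with $t\to\xi$. For $\beta<\alpha$, induction and monotonicity give

$$\inf_{t\to\xi}\sum_s\xi(s)\,\mathsf{wp}_\beta(F[s],\varphi)\le\inf_{t\to\xi}\sum_s\xi(s)\,\mathsf{wp}_\beta(s,\varphi_\alpha).$$

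Taking the supremum over $\beta$ proves the inequality, and large $\alpha$ gives it for $\mathsf{wp}$. For the converse, the same case distinction shows that $t\mapsto\mathsf{wp}(F[t],\varphi)$ is a fixed point of $\Phi_{\varphi'}$, where $\varphi'(v)=\mathsf{wp}(F[v],\varphi)$. Hence it lies above the least one.

(3) If $\mathsf{wp}(t,1_A)=1$, then $t$ terminates by monotonicity. An average of numbers in $[0,1]$ equals $1$ only if all numbers of positive weight equal $1$. So $\mathsf{wp}(s,1_A)=1$ for every $s$ reachable from $t$, and reachable values lie in $A$. Conversely, by induction on $\alpha$, the number $\mathsf{wp}_\alpha(t,\varphi)$ depends only on the restriction of $\varphi$ to the values reachable from $t$. ∎

### Proof of Lemma 12

Say that a generator type $\theta$ *generates* a candidate $A$ if $\mathsf G_\theta\in\Box A$. Say that a tester type $\theta$ *accepts* $A$ if $\mathsf T_\theta(v)\in\Box[\![\mathsf{unit}]\!]$ for all $v\in A$. By Lemma 6(2), the latter then holds for all $t\in\Box A$ in place of $v$.

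Let $\tau$ be an unannotated type, $\vartheta$ a substitution of sized types, and $\eta$ an environment. We prove the following claims simultaneously, by induction on $\tau$.

- (G) Let $\tau$ be a generator type. Suppose that $\vartheta(X)$ generates $\eta(X)$ for each $X$ with a positive free occurrence in $\tau$, and accepts $\eta(X)$ for each $X$ with a negative one. Then $\tau\vartheta$ generates $[\![\tau]\!]\eta$.
- (A) The same statement holds with "generator" replaced by "tester", and with "generates" and "accepts" exchanged.

Every variable $X$ generates and accepts $\eta^\circ(X)$. So the lemma is claim (A) for the identity substitution and $\eta^\circ$.

*Variables.* Both claims hold by assumption.

*Function types $\sigma\to\tau$.* For (G), let $s\in\Box[\![\sigma]\!]\eta$. By induction, $\mathsf T_{\sigma\vartheta}(s)$ terminates and $\mathsf G_{\tau\vartheta}\in\Box[\![\tau]\!]\eta$. By Lemma 10(2), $\mathsf{amp}(\mathsf T_{\sigma\vartheta}(s),\mathsf G_{\tau\vartheta})\in\Box[\![\tau]\!]\eta$. So the generated function lies in $[\![\sigma\to\tau]\!]\eta$.

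For (A), let $v\in[\![\sigma\to\tau]\!]\eta$. By induction, $v\,\mathsf G_{\sigma\vartheta}\in\Box[\![\tau]\!]\eta$, and hence $\mathsf T_{\tau\vartheta}(v\,\mathsf G_{\sigma\vartheta})$ terminates. Apply Lemma 10(2).

*Universal types $\forall X.\tau$.* Only (A) arises. Let $v\in[\![\forall X.\tau]\!]\eta$ and let $Y$ be a variable. Then $v\in[\![\tau]\!]\eta[X\mapsto\eta^\circ(Y)]$. Apply (A) to $\tau$ with this environment and the substitution $\vartheta[X\mapsto Y]$, and then apply Lemma 10(2).

*Recursive types.* Let $\tau$ be $\mu X.D$ or $\nu X.D$. Put $\delta=\tau\vartheta$, $M=[\![\tau]\!]\eta$ and $\Psi(A)=[\![D]\!]\eta[X\mapsto A]$. Recall that $X$ occurs only positively in $D$. The induction hypothesis for the components of $D$, with Lemma 10(2), gives two facts.

- (g) In case (G), if $\delta'$ generates $A$, then the value $c(\mathsf G_{\tau_{c,1}[\delta']},\dots)$ formed from the components of $\delta$ lies in $\Psi(A)$.
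- (a) In case (A), if $\delta'$ accepts $A$ and $c(\vec t)\in\Psi(A)$, then $\mathsf{amp}(\mathsf T_{\tau_{c,i}[\delta']}(t_i),\mathsf e)\in\Box[\![\mathsf{unit}]\!]$ for all $i$.

There are four cases.

1. *(G) for $\mu$.* By (g), the equation $\Psi(M)=M$ and induction on $\beta$, every $\delta^\beta$ generates $M$. By the same argument, so does $\delta$.
2. *(A) for $\nu$.* By (a), the equation $\Psi(M)=M$ and induction on $\beta$, every $\delta^\beta$ accepts $M$. By the same argument, so does $\delta$.
3. *(G) for $\nu$.* Let $A$ consist of $\mathsf{err}$ and the values to which $\mathsf G_\delta$ moves. Then $\delta$ generates $A$, so $A\subseteq\Psi(A)$ by (g). Since $M$ is the greatest fixed point, $A\subseteq M$.
4. *(A) for $\mu$.* Let $A=\{v\mid\mathsf T_\delta(v)\in\Box[\![\mathsf{unit}]\!]\}$. This is a candidate accepted by $\delta$, so $\Psi(A)\subseteq A$ by (a). Since $M$ is the least fixed point, $M\subseteq A$. ∎

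### Proof of Lemma 13

The following facts are immediate from the definition of $\lhd_\eta$.

- Clauses (b)–(e) relate closed terms. Hence $\lhd_\eta$ is closed under substitution of related programs.
- For each term $r$ of $\rho$ without seals, $r\lhd_\eta r$.
- If $u\lhd_\eta t$ and $u$ is a value, then $t$ is a value. If $u=\mathsf{err}$, then $t=\mathsf{err}$.
- Whether $m\lhd_\eta t$ holds depends only on the values of $\eta$ at the type variables occurring in $m$, in seals or in indices.

We prove (S) and (T) for all $\eta$ simultaneously, by induction on $\alpha$. The case $\alpha=0$ is trivial, and limit ordinals follow by taking suprema. So assume both claims for $\alpha$. We drop the subscript $\eta$ when it is fixed.

**Claim (S) for $\alpha+1$.** We use an inner induction on $m$. By clause (b), $\psi(u)\le\varphi(\mathsf{err})$ for every value $u$. Hence

$$\mathsf{wp}_{\alpha+1}(m',\psi)\le\varphi(\mathsf{err})\quad\text{for every program }m'.\tag{$*$}$$

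This settles the case $t=\mathsf{err}$. Four cases remain.

*Case 1: $m$ is a value.* Then $t$ is a value, and the claim is $\psi(m)\le\varphi(t)$, which holds by assumption.

*Case 2: $m=\mathsf G_\theta$ and $t\in\Box[\![\theta]\!]\eta$.* For every $v\in[\![\theta]\!]\eta$ there is a move $\mathsf G_\theta\to u$ with $u\lhd v$:

- If $v=\mathsf{err}$, take any move and use (b).
- If $\theta$ is a variable or a function type, use (d) or (e).
- If $\theta=\delta$ is recursive and $v=c(\vec t)$, then $t_i\in\Box[\![\tau_{c,i}[\delta']]\!]\eta$ for all $i$. For a $\mu$-type, this holds with $\delta'=\delta^\beta$ for some $\beta<|\delta|$, by the definition of the approximants and the choice of $\kappa$. A $\nu$-type is unannotated here, and it holds with $\delta'=\delta$. Use (a) and (c).

All these $u$ are values. With Lemma 6(2), we obtain

$$\mathsf{wp}_{\alpha+1}(\mathsf G_\theta,\psi)\le\inf_{v\in[\![\theta]\!]\eta}\varphi(v)\le\mathsf{wp}(t,\varphi).$$

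*Case 3: $m=\mathsf f(\vec m)$ and $t=\mathsf f(\vec t)$, where $\mathsf f$ is a lazy operation of $\rho$ and $\vec m\lhd\vec t$.* The same rules apply to both programs. If there are none, the left-hand side is $0$. For each term $r$ in the support of a target, we have $r[\vec m/\vec y]\lhd r[\vec t/\vec y]$. So (S) for $\alpha$ gives

$$\mathsf{wp}_\alpha(r[\vec m/\vec y],\psi)\le\mathsf{wp}(r[\vec t/\vec y],\varphi).$$

Average over the target and take the infimum over the rules.

*Case 4: $m=F[m_0]$ and $t=F'[t_0]$ are related by (a).* Here $F$ and $F'$ are frames of the same shape with related arguments, and $m_0\lhd t_0$. Put

$$\psi'(u)=\mathsf{wp}_{\alpha+1}(F[u],\psi),\qquad\varphi'(v)=\mathsf{wp}(F'[v],\varphi).$$

By Lemma 3(2) and the inner induction hypothesis for $m_0$, it suffices to show $\psi'(u)\le\varphi'(v)$ for all values $u\lhd v$.

If the frames belong to a strict operation, then the same rules apply to $F[u]$ and $F'[v]$, and we argue as in Case 3. So let them be application or matching frames. If $v=\mathsf{err}$, then $\varphi'(v)=\varphi(\mathsf{err})$ and we use $(*)$. If $F[u]$ is stuck, then $\psi'(u)=0$. This includes the case where $u$ is a seal, because no rule of $\rho$ mentions seals. Three possibilities remain.

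- The frames are matching, and $u=c(\vec m)$ and $v=c(\vec t)$ with $\vec m\lhd\vec t$. The same rules apply, and we argue as in Case 3.
- The frames are $[\cdot]\,m_1$ and $[\cdot]\,t_1$, and $u,v$ are abstractions related by (a). Their $\beta$-reducts are related, and we use (S) for $\alpha$.
- The frames are $[\cdot]\,m_1$ and $[\cdot]\,t_1$, and $u\lhd v$ holds by (e) at a type $\sigma\to\tau$. Then
$$\psi'(u)=\mathsf{wp}_\alpha(\mathsf{amp}(\mathsf T_\sigma(m_1),\mathsf G_\tau),\psi).$$
We may assume that this is positive. By Lemma 10(1), $\mathsf{wp}_\alpha(\mathsf T_\sigma(m_1),1)=1$. By (T) for $\alpha$, we get $t_1\in\Box[\![\sigma]\!]\eta$. Hence $v\,t_1\in\Box[\![\tau]\!]\eta$, and so $\mathsf G_\tau\lhd v\,t_1$ by (c). Lemma 10(1) and (S) for $\alpha$ now give
$$\psi'(u)\le\mathsf{wp}_\alpha(\mathsf G_\tau,\psi)\le\mathsf{wp}(v\,t_1,\varphi)=\varphi'(v).$$

**Claim (T) for $\alpha+1$.** Put $\psi(u)=\mathsf{wp}_{\alpha+1}(\mathsf T_\theta(u),1)$. By Lemma 3(2), we have $\mathsf{wp}_{\alpha+1}(\mathsf T_\theta(m),1)\le\mathsf{wp}_{\alpha+1}(m,\psi)$. By (S) for $\alpha+1$, it therefore suffices to show

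$$u\lhd v\ \text{ and }\ \psi(u)>0\quad\Longrightarrow\quad v\in[\![\theta]\!]\eta .$$

We may assume $v\ne\mathsf{err}$, and hence $u\ne\mathsf{err}$. Since $\psi(u)>0$, the program $\mathsf T_\theta(u)$ is not stuck. By Lemma 10(1), each of its moves to a program $\mathsf{amp}(s,\mathsf e)$ satisfies $\mathsf{wp}_\alpha(s,1)=1$. We distinguish cases on $\theta$.

- *$\theta=X$.* Then $u=\star_X$, so $v\in\eta(X)$ by (d).
- *$\theta=\sigma\to\tau$.* For each $s\in\Box[\![\sigma]\!]\eta$ we have $u\,\mathsf G_\sigma\lhd v\,s$. So $v\,s\in\Box[\![\tau]\!]\eta$ by (T) for $\alpha$.
- *$\theta=\forall X.\tau$.* Let $A$ be a candidate, and choose a variable $Y$ that occurs neither in $u$ nor in $\theta$. For $\eta'=\eta[Y\mapsto A]$ we still have $u\lhd_{\eta'}v$. By (T) for $\alpha$ and $\eta'$, the value $v$ lies in $[\![\tau[Y/X]]\!]\eta'=[\![\tau]\!]\eta[X\mapsto A]$.
- *$\theta=\delta$ is recursive.* Then $u=c(\vec m)$ with $c\in C$, so $v=c(\vec t)$ with $\vec m\lhd\vec t$. By (T) for $\alpha$, we have $t_i\in\Box[\![\tau_{c,i}[\delta']]\!]\eta$ for all $i$ and all $\delta'$ allowed by the rules of $\mathsf T_\delta$. A $\mu$-type is unannotated here and $\delta'=\delta$, so $v\in[\![\delta]\!]\eta$ by the fixed point equation. For a $\nu$-type, $\delta'$ ranges over all $\delta^\beta$ with $\beta<|\delta|$. So $v\in[\![\delta]\!]\eta$ by the definition of the approximants and the choice of $\kappa$. ∎

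### Proof of Lemma 14

Write $w(s)=\mathsf{wp}(s,1)$, computed in $\rho+\mathsf{Dem}_\kappa$. For each program $s$ that has moves, select countably many of them such that the infimum of $\sum_{s'}\xi(s')\,w(s')$ over the selected moves is $w(s)$. Let $S$ be the set of programs reachable from $\mathsf T_\tau(t)$ by selected moves.

The set $S$ is countable. Hence so is the set consisting of $0$ and all annotations occurring in $S$. Let $\pi$ be the order isomorphism from this set onto a countable ordinal. Applying $\pi$ to annotations maps $S$ injectively to programs of $\rho+\mathsf{Dem}$. This map preserves values and stuck programs, fixes $\mathsf T_\tau(t)$, and sends selected moves to moves.

Define $h(\pi s)=w(s)$ for $s\in S$, and $h=1$ elsewhere. By the choice of the selected moves, $\Phi_1(h)\le h$ in $\rho+\mathsf{Dem}$. So $h$ lies above the least fixed point. Since $\mathsf T_\tau(t)$ terminates in $\rho+\mathsf{Dem}$, we obtain $1\le h(\mathsf T_\tau(t))=w(\mathsf T_\tau(t))$. ∎

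### Proof of Proposition 20

The declarations of $\mathsf{seq}$, $\oplus$ and $\mathsf{case}_C$ are valid in every language containing them, by Lemma 6. So the "only if" directions follow from Theorem 15(3) and Proposition 7.

(1) At finite types, the operations of the demon are not recursive. We expand them as macros, by recursion on the type.

- $\mathsf G_\theta$ becomes the $\oplus$-sum of its finitely many targets.
- At a variable or a variant, $\mathsf T_\theta(m)$ becomes a $\mathsf{case}$ on $m$. Its branch for a constructor is the $\oplus$-sum of the corresponding targets.
- $\mathsf T_{\sigma\to\tau}(m)$ becomes the expansion of $\mathsf{seq}(\mathsf T_\tau(m\,\mathsf G_\sigma),\mathsf e)$, in which $m$ is still in evaluation position.

The expansion of a test is typable when each $X$ is instantiated to $\{\star_X\}$. Hence it terminates if the sum is normalizing.

Every run of the test is mirrored by a run of its expansion. Steps of $\rho$, applications and sequencing steps are matched one for one. A step of a generator or tester is matched by finitely many $\oplus$-, $\mathsf{case}$- and $\beta$-steps. Only finitely many consecutive steps can be matched by no step at all, since each of them replaces a generator or tester by ones of smaller type. Stuck programs correspond to stuck programs. So the test terminates, and Theorem 15 applies.

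(2) At these types, every generator has exactly one target, so the expansion does not need $\oplus$. Since $\rho$ is simply typed, subject reduction holds for the test, with each $X$ read as a base type whose values are $\star_X$ and $\mathsf{err}$. Hence no matching operation of $\rho$ is ever applied to a seal, and $\mathsf T_X$ and $\mathsf T_{\mathsf{unit}}$ never get stuck. The values they return are discarded.

We can therefore replace every seal by $\mathsf e$, and expand $\mathsf T_X(m)$ and $\mathsf T_{\mathsf{unit}}(m)$ to $\mathsf{seq}(m,\mathsf e)$, without affecting termination. The result is a program over $\rho$ and $\mathsf{seq}$ that is typable when each $X$ is instantiated to $\mathsf{unit}$. Conclude as in (1). ∎

### Proof of Theorem 22

We use Ong's theorem [27]: given a deterministic simply typed higher-order recursion scheme and a sentence of monadic second-order logic, it is decidable whether the tree generated by the scheme satisfies the sentence.

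By Theorem 15, it suffices to decide termination of a test. Read each variable $X$ as the variant $\{\star_X\}$. The test is then a simply typed program over finitely many typed operations, each with finitely many rules. We apply the call-by-name continuation-passing translation [28]. Let $o$ be the type of trees, with a leaf $\mathsf{ok}$ and terminals $\mathsf{br}_j$ of arity $j\ge0$. Put

$$\|\tau\|=(|\tau|\to o)\to o,\qquad|\sigma\to\tau|=\|\sigma\|\to\|\tau\|.$$

For a variant $D$ with constructors $c_1,\dots,c_l$, put $|D|=o\to B_1\to\dots\to B_l\to o$, where $B_i=\|\tau_{c_i,1}\|\to\dots\to\|\tau_{c_i,n_{c_i}}\|\to o$. The first argument is the branch for $\mathsf{err}$. Translate terms by

$$\langle x\rangle=x,\qquad\langle t\,s\rangle=\lambda k.\,\langle t\rangle(\lambda w.\,\mathsf{br}_1(w\,\langle s\rangle\,k)),\qquad\langle\mathsf f(\vec t)\rangle=N_{\mathsf f}\,\langle\vec t\rangle,$$

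with one nonterminal $N_{\mathsf f}$ for each typing of $\mathsf f$. For terms $v$ of the form $\lambda x.t$, $c_i(\vec t)$ or $\mathsf{err}$, put $\langle v\rangle=\lambda k.\,k\,|v|$, where

$$|\lambda x.t|=\lambda x.\langle t\rangle,\qquad|c_i(\vec t)|=\lambda a\,\vec b.\,b_i\,\langle\vec t\rangle.$$

We take $|\mathsf{err}|$ to be $\lambda x.\langle\mathsf{err}\rangle$ at function types and $\lambda a\,\vec b.\,a$ at variants.

For a list of targets $r_1,\dots,r_j$, write $R=\mathsf{br}_j(\langle r_1\rangle k,\dots,\langle r_j\rangle k)$. Lazy, strict and matching operations are defined, respectively, by

$$\begin{aligned}
N_{\mathsf f}\,\vec y\,k&=R,\\
N_{\mathsf f}\,x'\,\vec y\,k&=x'\,(\lambda w.\,R[\lambda k'.\,k'\,w/x]),\\
N_{\mathsf f}\,x'\,\vec y\,k&=x'\,\big(\lambda w.\,w\,(\mathsf{br}_1(\langle\mathsf{err}\rangle k))\,(\lambda\vec z.R_1)\cdots(\lambda\vec z.R_l)\big).
\end{aligned}$$

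Here $R$ lists all targets of $\mathsf f$, and $R_i$ lists those for the constructor $c_i$.

The translation commutes with substitution. For each frame $F$ and continuation $k$, there is a continuation $k_F$ such that $\langle F[t]\rangle k$ converts to $\langle t\rangle k_F$ for all $t$. By induction on frames, it follows that $\langle t\rangle k$ converts to $\mathsf{br}_j(\langle t_1\rangle k,\dots,\langle t_j\rangle k)$ whenever $t$ is a well-typed non-value with moves to $t_1,\dots,t_j$. If $t$ is a value, then $\langle t\rangle k$ converts to $k\,|t|$.

Apply the translation of the test to $\lambda w.\,\mathsf{ok}$. After λ-lifting, we obtain a recursion scheme that generates the tree of all runs of the test, with stuck programs labelled $\mathsf{br}_0$. The test terminates iff this tree has no infinite branch and no node $\mathsf{br}_0$. This property is expressible in monadic second-order logic, so it is decidable by Ong's theorem. ∎
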